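\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\uA}{\widetilde{\mathcal A}}
\newcommand{\uB}{\widetilde{\mathcal B}}
\newcommand{\sD}{\mathscr D}
\newcommand{\sL}{\mathscr L}
\newcommand{\cc}{\mathbb C}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
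\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[A short proof of Morita invariance]{A short proof of Morita invariance for unbounded bivariant $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of Kaad's theorem that Morita equivalent operator $*$-algebras have isomorphic unbounded bivariant $K$-theory. The construction of the unbounded Kasparov product is included. Selfadjointness and regularity of the product operator come from one range estimate, without the local-global principle, and associativity is reduced to the cross norm inequality. We also show that the two existing definitions of an unbounded modular cycle lead to the same theory, although only one of them is preserved by the product.
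\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Separable $C^*$-algebras that are Morita equivalent in the sense of Rieffel have the same $K$-homology, \cite{Rie,Kas}. For unital spectral triples there is a finer statement: a Dirac operator $D$ can be carried across a finitely generated projective module by compressing $D\oplus\dots\oplus D$ with a projection, \cite{Con}. For countably generated modules this recipe breaks down, since the compression may have no selfadjoint extension, \cite[Section 5]{Kaa17}.

Kaad's remedy in \cite{Kaa21} is to use generators $\xi_n$ which need not form a frame, and to record the defect in a bounded positive operator $\Ga$ that twists all commutators. In terms of the creation operators $T_{\xi_n}$, his unbounded Kasparov product is
\[
(D,\Ga)\mapsto\Big(\sum_n T_{\xi_n}DT_{\xi_n}^*\,,\ \sum_n T_{\xi_n}\Ga T_{\xi_n}^*\Big).
\]
It acts on unbounded modular cycles from an operator $*$-algebra $\cB$ to a $C^*$-algebra $C$. Modulo unitary equivalences and bounded modular perturbations these cycles form a graded abelian monoid $UK_*(\cB,C)$. For $C=\cc$ they are called modular spectral triples. Our purpose is to give a simpler proof of the main theorem of \cite{Kaa16}:

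\begin{thm}[Kaad]\label{t:main}
Let $\cX$ be a Morita equivalence from an operator $*$-algebra $\cA$ to an operator $*$-algebra $\cB$, and let $C$ be a $\sigma$-unital $C^*$-algebra. The unbounded Kasparov product gives a well-defined isomorphism of graded abelian monoids
\[
\cX\hot_{\cB}:UK_*(\cB,C)\to UK_*(\cA,C).
\]
\end{thm}

The only proof known to us is spread over two papers. In \cite{Kaa21} the product is shown to be a cycle. This involves stabilizing cycles, proving selfadjointness, and then obtaining regularity from the local-global principle of \cite{Pie,KaLe}. In \cite{Kaa16} a category of correspondences is built and made to act on cycles, with associativity resting on matrix estimates in the Haagerup tensor product. We use the definitions of these papers but none of their theorems. The argument becomes shorter for three reasons:
\begin{enumerate}
\item We solve the resolvent equation of the product operator approximately, replacing $D$ by the bounded operator $D(1-isD)^{-1}$. This gives selfadjointness and regularity at once, with no localization and no analysis of the domain of an adjoint (Theorem \ref{t:lift}).
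\item The twisted commutator condition is written as an identity of forms. It can then be checked on cores and it passes to limits. One estimate (Lemma \ref{l:basic}) yields both the commutator condition for the product and its independence of all choices.
\item Associativity is checked on absolutely summable generators, for which the inequality $\|\xi\otimes\eta\|\le\|\xi\|\|\eta\|$ suffices. The category of correspondences is not needed.
\end{enumerate}

Several ingredients are taken from earlier work. The modular lift, the use of the cut-offs $\De(\De+t)^{-1}$ and the commutator identity in Lemma \ref{l:pull} come from \cite{Kaa21,Kaa16}, and rescaled generators appear already in \cite{Kaa17}. For $\Ga=1$, Kaad and van Suijlekom also use a dense range argument, and they obtain compactness from a resolvent identity close to the one we use, \cite[Sections 4 and 5]{KaSu}. Their argument depends on \cite[Section 6]{Kaa17} and hence on the local-global principle. The approximation in (1) is that of Yosida, \cite{Yos}, and the commutator estimate for the cut-offs follows the method of Friedrichs, \cite{Fri}.

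One point about definitions needs attention. In \cite{Kaa21} a weighted twisted commutator is required to be bounded, whereas in \cite{Kaa16} it must also be given by an adjointable operator. (Our references to \cite{Kaa16} concern the arXiv text of December 2016.) For modular spectral triples the two conditions are identical. For general $C$ the product does not preserve the second one, see Example \ref{e:counter}. We therefore prove Theorem \ref{t:main} with the first condition, and afterwards show that both conditions define the same monoid. The isomorphism thus holds for either definition and all coefficients.

Sections \ref{s:corr} and \ref{s:cycles} contain the definitions. The analysis is done in Section \ref{s:lift} and applied to the product in Section \ref{s:product}. The proof of Theorem \ref{t:main} ends in Section \ref{s:morita}. Section \ref{s:compare} compares the two commutator conditions.

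\section{Operator $*$-correspondences}\label{s:corr}
We write $\|\cdot\|_1$ for operator space norms and $\|\cdot\|$ for the norms of $C^*$-algebras, Hilbert modules and operators between them. Rectangular matrices are normed by padding with zeros. The letter $K$ denotes constants that do not depend on the size of any matrix. The following notions are those of \cite[Sections 2--7]{Kaa16}, with the standing assumptions of that paper built in.

\begin{dfn}
An \emph{operator $*$-algebra} is an operator space $\cA$ which is a dense $*$-subalgebra of a $\sigma$-unital $C^*$-algebra $A$, such that the inclusion is completely bounded and such that $\|ab\|_1\le\|a\|_1\|b\|_1$ and $\|a^*\|_1=\|a\|_1$ for matrices over $\cA$.

An \emph{operator $*$-correspondence} from $\cA$ to $\cB$ is an operator space $\cX$ which is a dense $\cA$-$\cB$-subbimodule of a $C^*$-correspondence $X$ from $A$ to $B$, such that $\inn{\cX,\cX}\subseteq\cB$ and
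\[
\|a\xi\|_1\le\|a\|_1\|\xi\|_1,\qquad \|\xi b\|_1\le\|\xi\|_1\|b\|_1,\qquad \|\inn{\xi,\eta}\|_1\le\|\xi\|_1\|\eta\|_1
\]
for matrices. Here $\inn{\xi,\eta}_{ij}=\sum_l\inn{\xi_{li},\eta_{lj}}$. It is \emph{compact} if $X$ is countably generated and $A$ acts non-degenerately by compact operators.
\end{dfn}

For example, $\cA$ is a compact correspondence over itself with $\inn{a,b}=a^*b$. Matrices over the unitalization $\uA$ are normed by $\|a+\mu\|_1=\|a\|_1+\|\mu\|$, where $\mu$ is the scalar part. These norms are uniformly equivalent to the ones in \cite{Kaa16}.

\begin{dfn}
Two operator $*$-correspondences $\cX,\cX'$ from $\cA$ to $\cB$ are \emph{in duality} if there is a unitary $U:X\to X'$ intertwining the actions of $A$, such that $\inn{U\cX,\cX'}\subseteq\cB$ and $\|\inn{U\xi,\eta}\|_1\le K\|\xi\|_1\|\eta\|_1$ for matrices $\xi$ over $\cX$ and $\eta$ over $\cX'$. The equivalence relation generated in this way is written $\sim_d$.
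\end{dfn}

Compactness depends only on $X$ and is therefore invariant under $\sim_d$.

The interior tensor product $\cX\hot_{\cB}\cZ$ is the Haagerup tensor product, divided by the null vectors of the inner product $\inn{\xi\otimes\eta,\xi'\otimes\eta'}=\inn{\eta,\inn{\xi,\xi'}\eta'}$. We use only two immediate consequences of this definition: the $C^*$-completion is $X\hot_BZ$, and
\begin{equation}\label{eq:cross}
\|\xi\otimes\eta\|_1\le\|\xi\|_1\|\eta\|_1\qquad(\xi\in\cX,\ \eta\in\cZ).
\end{equation}

\begin{dfn}\label{d:morita}
A compact operator $*$-correspondence $\cX$ from $\cA$ to $\cB$ is a \emph{Morita equivalence} if there is a compact operator $*$-correspondence $\cZ$ from $\cB$ to $\cA$ with $\cX\hot_{\cB}\cZ\sim_d\cA$ and $\cZ\hot_{\cA}\cX\sim_d\cB$.
\end{dfn}

A sequence $\xi=(\xi_n)_{n\ge1}$ in $\cX$ is a \emph{row} if its truncations $(\xi_1,\dots,\xi_N,0,\dots)$, viewed as row matrices, form a Cauchy sequence for $\|\cdot\|_1$. It is \emph{generating} if the elements $\xi_nb$, $b\in B$, span a dense subspace of $X$. It is \emph{summable} if $\sum_n\|\xi_n\|_1<\infty$. By the triangle inequality, every summable sequence is a row.

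\begin{lemma}\label{l:rows}
Every compact operator $*$-correspondence has a summable generating row. If $\xi$ and $\eta$ are summable generating rows for $\cX$ and $\cZ$, then any enumeration of $(\xi_n\otimes\eta_m)_{n,m}$ is one for $\cX\hot_{\cB}\cZ$.
\end{lemma}
\begin{proof}
Choose a sequence in $\cX$ whose closure in $X$ contains a countable set of generators, and rescale its terms. For the second claim, summability follows from \eqref{eq:cross}. The closed submodule generated by the $\xi_n\otimes\eta_m$ contains all $\xi_n\otimes z$ with $z\in Z$, and hence all $\xi_nb\otimes z=\xi_n\otimes bz$.
\end{proof}

\section{Unbounded modular cycles}\label{s:cycles}
Fix a $\sigma$-unital $C^*$-algebra $C$, and let $\sL$ denote adjointable operators. We use the elementary theory of Hilbert modules in \cite{Lan}, including the following criterion: \emph{a closed, densely defined, symmetric operator $S$ is selfadjoint and regular if $S+i\la$ and $S-i\la$ have dense range for some $\la>0$}, see \cite[Lemmas 9.7 and 9.8]{Lan}.

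A \emph{triple} $\sD=(E,D,\De)$ consists of a Hilbert $C$-module $E$, a selfadjoint regular operator $D$ in $E$, and a positive operator $\De\in\sL(E)$ with dense range. Given two triples $\sD,\sD'$ and $Q\in\sL(E',E)$, let $|Q|\in[0,\infty]$ be the best constant $c$ in
\[
\|\inn{x,Qy}\|\le c\,\|\De^{1/2}x\|\,\|(\De')^{1/2}y\|\qquad(x\in E,\ y\in E').
\]
Since $\|(\De+t)^{1/2}x\|$ decreases to $\|\De^{1/2}x\|$ as $t\downarrow0$, we also have
\begin{equation}\label{eq:sup}
|Q|=\sup_{t>0}\|(\De+t)^{-1/2}Q(\De'+t)^{-1/2}\|.
\end{equation}

\begin{dfn}
An operator $T\in\sL(E',E)$ belongs to $\Lip(\sD,\sD')$ if there is an operator $\de(T)\in\sL(E',E)$ with $|\de(T)|<\infty$ such that
\begin{equation}\label{eq:weak}
\inn{Dx,T\De'y}-\inn{\De x,TD'y}=\inn{x,\de(T)y}\qquad(x\in\Dom D,\ y\in\Dom D').
\end{equation}
We put $\|T\|_{\Lip}=\|T\|+|\de(T)|$. A $k\times k$ matrix of such operators is normed as an element of $\Lip(\sD^{\oplus k},(\sD')^{\oplus k})$.
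\end{dfn}

As $D$ is selfadjoint, \eqref{eq:weak} says exactly that $T\De'$ maps $\Dom D'$ into $\Dom D$ and that $DT\De'-\De TD'=\de(T)$ on $\Dom D'$. It suffices to check \eqref{eq:weak} on cores. The map $T\mapsto T^*$ is an isometry onto $\Lip(\sD',\sD)$, with $\de(T^*)=-\de(T)^*$. Finally, $\Lip(\sD,\sD')$ is a Banach space: we have $\|Q\|\le\|\De\|^{1/2}\|\De'\|^{1/2}|Q|$, and both \eqref{eq:weak} and a bound $|Q|\le c$ survive limits in operator norm.

\begin{dfn}\label{d:cycle}
An odd \emph{unbounded modular cycle}, or simply a \emph{cycle}, from $\cA$ to $C$ is a triple $\sD=(E,D,\De)$, where $E$ is a countably generated non-degenerate $C^*$-correspondence from $A$ to $C$, such that
\begin{itemize}
\item[(C1)] $a(D+i)^{-1}$ is compact for all $a\in A$;
\item[(C2)] the left action is a completely bounded map $\uA\to\Lip(\sD,\sD)$;
\item[(C3)] $\De(\De+t)^{-1}a\to a$ in operator norm as $t\downarrow0$, for all $a\in A$.
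\end{itemize}
An even cycle carries in addition a grading which commutes with $A$ and $\De$ and anticommutes with $D$.

Two cycles $\sD,\sD'$ on the same (graded) correspondence are \emph{bounded modular perturbations} of each other if the left action is a completely bounded map $\uA\to\Lip(\sD,\sD')$. Together with unitary equivalence this generates an equivalence relation $\sim_{\mathrm{bmp}}$. The classes form the monoid $UK_*(\cA,C)$ under direct sum.
\end{dfn}

\begin{remark}\label{r:fact}
Call $Q$ \emph{factorizable} if $Q=\De^{1/2}\rho\,(\De')^{1/2}$ for some $\rho\in\sL(E',E)$. By density of the ranges, $\rho$ is unique and $\|\rho\|=|Q|$. By \eqref{eq:sup}, (C2) is the commutator condition of \cite[Definition 3.1]{Kaa21}. The definitions in \cite[Sections 8 and 9]{Kaa16} are obtained by also demanding that $\de(a)$ be factorizable for all $a\in\uA$, both for cycles and for perturbations. For $C=\cc$ this is automatic, because a bounded sesquilinear form on Hilbert spaces is given by an operator.
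\end{remark}

In the even case all modules below carry the gradings induced by that of the given cycle, and all the operators along which we lift intertwine them. We do not mention gradings again.

A superscript $\infty$ denotes a countable direct sum of copies. Thus $\sD^\infty=(\ell^2(E),D^\infty,\De^\infty)$ is again a triple, the resolvents of $D^\infty$ being diagonal. We write $\iota_n:E\to\ell^2(E)$ for the coordinate inclusions. Padding a finite matrix of operators with zero rows or columns does not change its $\Lip$-norm.

\section{The modular lift}\label{s:lift}
We begin with two standard facts about domains.

\begin{lemma}\label{l:dom}
\begin{enumerate}
\item Let $S$ be a closed operator in $E$ and let $\De\in\sL(E)$ be positive. Suppose that $\De$ maps a core of $S$ into $\Dom S$ and that $[S,\De]$ agrees on this core with a bounded operator $e$. Then $\De$ and $R_t=(\De+t)^{-1}$, $t>0$, preserve $\Dom S$, and $[S,R_t]=-R_teR_t$ on $\Dom S$.
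\item If $D$ is selfadjoint and regular in $F$ and $V\in\sL(E,F)$ has range in $\Dom D$, then $V=(D+i)^{-1}L$ for some $L\in\sL(E,F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By closedness the hypothesis extends from the core to $\Dom S$. Put $m=\|\De\|$. Then $\|[S,(m-\De)^k]\|\le km^{k-1}\|e\|$, so the series $R_tx=\sum_{k\ge0}(m+t)^{-k-1}(m-\De)^kx$ converges in graph norm for $x\in\Dom S$. The formula follows by multiplying $[S,\De+t]=e$ with $R_t$ on both sides.

(2) The operator $DV$ is bounded by the closed graph theorem. The identity $\inn{DVx,y}=\inn{x,V^*Dy}$ then shows that $V^*D$ is bounded on $\Dom D$, and that its extension is an adjoint of $DV$. Take $L=(D+i)V$.
\end{proof}

\begin{dfn}
Let $\sD=(F,D,\Ga)$ be a triple. An operator $\Phi\in\sL(E,F)$ is \emph{admissible} if $\Phi^*$ has dense range and $\Phi\Phi^*\in\Lip(\sD,\sD)$. The \emph{modular lift} of $\sD$ along $\Phi$ is
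\[
\sD_\Phi=(E,D_\Phi,\De),\qquad \De=\Phi^*\Ga\Phi,
\]
where $D_\Phi$ is the closure of $\Phi^*D\Phi$ on $\Dom(D\Phi)=\{x\in E:\Phi x\in\Dom D\}$.
\end{dfn}

In this section we put $R_t=(\De+t)^{-1}$ and $u_t=\De R_t=1-tR_t$. We have
\begin{equation}\label{eq:iso}
\|\Ga^{1/2}\Phi x\|=\|\De^{1/2}x\|\qquad\text{and}\qquad t\,\|\De^{1/2}R_t\|^2\le1,
\end{equation}
and consequently
\begin{equation}\label{eq:unit}
\|(1-u_t)\Phi^*\Ga^{1/2}\|=t\,\|\De^{1/2}R_t\|\le t^{1/2}.
\end{equation}
The range of $\Phi^*\Ga^{1/2}$ is dense, so $u_ty\to y$ for every $y\in E$ as $t\downarrow0$. In particular, $\De$ has dense range.

\begin{thm}\label{t:lift}
If $\Phi$ is admissible, then $D_\Phi$ is selfadjoint and regular, so that $\sD_\Phi$ is a triple. Moreover, $R_t$ preserves $\Dom D_\Phi$, and $\Phi\De$ maps $\Dom D_\Phi$ into $\Dom D$.
\end{thm}
\begin{proof}
Put $d=\de(\Phi\Phi^*)$, $c=|d|$ and $e=\Phi^*d\,\Phi$.

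\emph{Step 1: domains.} For $w\in\Dom D$, admissibility gives $\Phi^*\Ga w\in\Dom(D\Phi)$ and
\begin{equation}\label{eq:key}
D\Phi\,(\Phi^*\Ga w)=\Ga\Phi\,\Phi^*Dw+dw.
\end{equation}
Thus the symmetric operator $\Phi^*D\Phi$ is densely defined, and hence closable. Taking $w=\Phi x$ with $x\in\Dom(D\Phi)$ gives
\[
D\Phi\De x=\Ga\Phi D_\Phi x+d\,\Phi x.
\]
As $D$ is closed, $\Phi\De$ maps $\Dom D_\Phi$ into $\Dom D$. Applying $\Phi^*$ shows that $[D_\Phi,\De]=e$ on $\Dom(D\Phi)$. By Lemma \ref{l:dom}, $R_t$ preserves $\Dom D_\Phi$ and $[D_\Phi,R_t]=-R_teR_t$. By \eqref{eq:iso},
\begin{equation}\label{eq:fried}
\|tR_teR_t\|\le c\,t\,\|\De^{1/2}R_t\|^2\le c.
\end{equation}

\emph{Step 2: an approximate resolvent equation.} Fix $\la>c$ and $y\in E$. For $s>0$ consider the adjointable operator
\[
Z_s=\Phi^*D(1-isD)^{-1}\Phi+i\la.
\]
If $x\in E$ and $w=(1-isD)^{-1}\Phi x$, then $\Phi x=w-isDw$ and therefore
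\begin{equation}\label{eq:energy}
\operatorname{Im}\inn{x,Z_sx}=s\inn{Dw,Dw}+\la\inn{x,x}.
\end{equation}
The imaginary part of $Z_s$ is thus at least $\la$, so $Z_s$ is invertible in the $C^*$-algebra $\sL(E)$. Put $x_s=Z_s^{-1}y$ and $w_s=(1-isD)^{-1}\Phi x_s$. By \eqref{eq:energy}, both $\la\|x_s\|^2$ and $s\|Dw_s\|^2$ are at most $\|x_s\|\|y\|$. Hence
\begin{equation}\label{eq:approx}
\Phi^*Dw_s=y-i\la x_s,\qquad \|x_s\|\le\|y\|/\la,\qquad \|w_s-\Phi x_s\|\le(s/\la)^{1/2}\|y\|.
\end{equation}

\emph{Step 3: the range.} For $w\in\Dom D$, Step 1 gives $R_t\Phi^*\Ga w\in\Dom D_\Phi$ and, by \eqref{eq:key},
\[
(D_\Phi+i\la)R_t\Phi^*\Ga w=u_t\Phi^*Dw+M_tw,\qquad M_t:=R_t\Phi^*d+(i\la-R_te)R_t\Phi^*\Ga.
\]
The operator $M_t$ is bounded and $M_t\Phi=i\la u_t+tR_teR_t$. With $w=w_s$ we obtain
\[
(D_\Phi+i\la)R_t\Phi^*\Ga w_s=u_ty+tR_teR_tx_s+M_t(w_s-\Phi x_s).
\]
Let first $s\downarrow0$ and then $t\downarrow0$. By \eqref{eq:fried} and \eqref{eq:approx},
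\[
\operatorname{dist}\big(y,\Ran(D_\Phi+i\la)\big)\le\frac{c}{\la}\,\|y\|\qquad\text{for all }y\in E.
\]
Since $c/\la<1$, Riesz's lemma shows that $D_\Phi+i\la$ has dense range. Replacing $D$ by $-D$ gives the same for $D_\Phi-i\la$. So $D_\Phi$ is selfadjoint and regular.
\end{proof}

\begin{lemma}\label{l:pull}
Let $\Phi:E\to F$ and $\Psi:E'\to F'$ be admissible for the triples $\sD=(F,D,\Ga)$ and $\sD'=(F',D',\Ga')$. If $T\in\sL(E',E)$ and $\Phi T\Psi^*\in\Lip(\sD,\sD')$, then $T\in\Lip(\sD_\Phi,\sD'_\Psi)$ and
\[
\de(T)=\Phi^*\de(\Phi T\Psi^*)\Psi,\qquad|\de(T)|\le|\de(\Phi T\Psi^*)|.
\]
The same holds for matrices of operators.
\end{lemma}
\begin{proof}
For $x\in\Dom(D\Phi)$ and $y\in\Dom(D'\Psi)$, the left side of \eqref{eq:weak} for $T$ is
\[
\inn{D\Phi x,(\Phi T\Psi^*)\Ga'\Psi y}-\inn{\Ga\Phi x,(\Phi T\Psi^*)D'\Psi y}=\inn{\Phi x,\de(\Phi T\Psi^*)\Psi y}.
\]
These domains are cores. Moreover, $|\Phi^*Q\Psi|\le|Q|$ for every $Q$ by \eqref{eq:iso}. For matrices, use $\Phi^{\oplus k}$ and $\Psi^{\oplus k}$.
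\end{proof}

\begin{prop}\label{p:crit}
Let $\sD=(F,D,\Ga)$ be a triple and let $E$ be a countably generated non-degenerate $C^*$-correspondence from $A$ to $C$. Let $\Phi\in\sL(E,F)$ be such that $\Phi^*$ has dense range and
\begin{itemize}
\item[(a)] $a\Phi^*\Ga(D+i)^{-1}$ is compact for all $a\in A$;
\item[(b)] $a\mapsto\Phi a\Phi^*$ is a completely bounded map $\uA\to\Lip(\sD,\sD)$;
\item[(c)] every $a\in A$ acts as a norm limit of operators $\Phi^*\Ga L$ with $L\in\sL(E,F)$.
\end{itemize}
Then $\Phi$ is admissible and $\sD_\Phi$ is a cycle from $\cA$ to $C$.
\end{prop}
\begin{proof}
Admissibility follows from (b) with $a=1$. Condition (C2) follows from (b) and Lemma \ref{l:pull}, and (C3) from (c) and \eqref{eq:unit}. By Theorem \ref{t:lift}, the operator $V=\Phi\De R_t^2(D_\Phi+i)^{-1}$ has range in $\Dom D$. So
\[
a\,u_t^2(D_\Phi+i)^{-1}=a\Phi^*\Ga V
\]
is compact by (a) and Lemma \ref{l:dom}(2). Since $au_t^2\to a$ in norm by (C3), this proves (C1).
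\end{proof}

\section{The unbounded Kasparov product}\label{s:product}
Let $\cX$ be a compact operator $*$-correspondence from $\cA$ to $\cB$ and let $\sD=(Y,D,\Ga)$ be a cycle from $\cB$ to $C$. For $x\in X$, let $T_x\in\sL(Y,X\hot_BY)$ be given by $T_xy=x\otimes y$. For a finitely supported row $\xi$ put
\[
\Phi_\xi=\sum_n\iota_nT_{\xi_n}^*:X\hot_BY\to\ell^2(Y).
\]
Then $\Phi_\xi a\Phi_\eta^*$ is the action of the matrix $[\inn{\xi_n,a\eta_m}]_{n,m}$. In particular $\|\Phi_\xi\|^2\le K\|\xi\|_1^2$, so the series for $\Phi_\xi$ converges in norm for every row $\xi$.

\begin{dfn}[{\cite[Section 10]{Kaa16}}]
The \emph{unbounded Kasparov product} of $\cX$ and $\sD$ with respect to a generating row $\xi$ is the modular lift of $\sD^\infty$ along $\Phi_\xi$. We denote it by $\sD_\xi=(X\hot_BY,D_\xi,\Ga_\xi)$.
\end{dfn}

The next lemma includes the case $\cX'=\cX$, $\sD'=\sD$.

\begin{lemma}\label{l:basic}
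Let $\cX'$ have the same $C^*$-completion as $\cX$ and be in duality with $\cX$ through the identity. Let $\sD'$ be a bounded modular perturbation of $\sD$. For all rows $\xi$ in $\cX$ and $\eta$ in $\cX'$, the map $a\mapsto\Phi_\xi a\Phi_\eta^*$ is completely bounded from $\uA$ to $\Lip(\sD^\infty,(\sD')^\infty)$.
\end{lemma}
\begin{proof}
Let $a\in M_k(\uA)$, and suppose first that $\xi$ and $\eta$ have finite length $N$. Up to padding with zeros, $[\Phi_\xi a_{ij}\Phi_\eta^*]_{i,j}$ is the action of $\inn{\xi^{\oplus k},a\,\eta^{\oplus k}}\in M_{kN}(\cB)$. Since $\cB\to\Lip(\sD,\sD')$ is completely bounded, the duality estimate gives
\[
\big\|[\Phi_\xi a_{ij}\Phi_\eta^*]_{i,j}\big\|_{\Lip}\le K\|\xi\|_1\|a\|_1\|\eta\|_1.
\]
The operator on the left is sesquilinear in $(\xi,\eta)$ and the $\Lip$-spaces are complete. So the estimate passes from truncations to arbitrary rows.
\end{proof}

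\begin{prop}\label{p:cycle}
For every generating row $\xi$, the operator $\Phi_\xi$ is admissible and $\sD_\xi$ is a cycle from $\cA$ to $C$.
\end{prop}
\begin{proof}
We apply Proposition \ref{p:crit}. The identity $\xi_nb\otimes y=\xi_n\otimes by$ shows that $\Phi_\xi^*$ has dense range and that $X\hot_BY$ is countably generated. It is non-degenerate because $X$ is. Condition (b) is Lemma \ref{l:basic}.

The operator $T_{xb}(D+i)^{-1}=T_x\,b(D+i)^{-1}$ is compact for $b\in B$. By density, $T_x(D+i)^{-1}$ is compact for all $x\in X$. Since $\Ga$ preserves $\Dom D$ by (C2), Lemma \ref{l:dom}(2) shows that $T_x\Ga(D+i)^{-1}$ is compact too. The norm convergence of $\Phi_\xi^*=\sum_nT_{\xi_n}\iota_n^*$ now gives (a).

Each $a\in A$ is compact on $X$. On $X\hot_BY$ it is therefore a norm limit of finite sums of operators $T_{\xi_nb}T_x^*=T_{\xi_n}bT_x^*$. By (C3) for $\sD$,
\[
T_{\xi_n}bT_x^*=\lim_{t\downarrow0}\ \Phi_\xi^*\Ga^\infty\,\iota_n(\Ga+t)^{-1}bT_x^*
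\]
in norm. This is (c).
\end{proof}

\begin{prop}\label{p:well}
The formula $P_{\cX}[\sD]=[\sD_\xi]$ defines a homomorphism $P_{\cX}:UK_*(\cB,C)\to UK_*(\cA,C)$. It is independent of the generating row $\xi$, and $P_{\cX}=P_{\cX'}$ whenever $\cX\sim_d\cX'$.
\end{prop}
\begin{proof}
Transporting $(\cX,\xi)$ or $\sD$ along a unitary changes $\sD_\xi$ by a unitary equivalence. It therefore suffices to compare $\sD_\xi$ and $\sD'_\eta$ in the situation of Lemma \ref{l:basic}, with $\xi$ and $\eta$ generating. By that lemma and Lemma \ref{l:pull}, they are bounded modular perturbations of each other. For a direct sum of cycles the operator $\Phi_\xi$ is a direct sum, and hence so is the lift.
\end{proof}

The map $P_{\cX}$ is the one written $\cX\hot_{\cB}$ in Theorem \ref{t:main}.

\section{Morita invariance}\label{s:morita}
By Proposition \ref{p:well} and Lemma \ref{l:rows} we may compute with summable rows.

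\begin{lemma}\label{l:unit}
The homomorphism $P_{\cB}$ is the identity of $UK_*(\cB,C)$.
\end{lemma}
\begin{proof}
Let $\sD=(Y,D,\Ga)$ be a cycle and $\xi$ a summable generating row for $\cB$. Identify $B\hot_BY$ with $Y$. Then $\Phi_\xi b=\sum_n\iota_n\xi_n^*b$ for $b\in\uB$. The map $b\mapsto\xi_n^*b$ from $\uB$ to $\cB$ has completely bounded norm at most $\|\xi_n\|_1$. By (C2), $b\mapsto\Phi_\xi b$ is therefore completely bounded from $\uB$ to $\Lip(\sD^\infty,\sD)$. Lemma \ref{l:pull} with $\Psi=1$ shows that $\sD_\xi$ is a bounded modular perturbation of $\sD$.
\end{proof}

\begin{lemma}\label{l:assoc}
If $\cX$, $\cZ$ and $\cX\hot_{\cB}\cZ$ are compact, then $P_{\cX}P_{\cZ}=P_{\cX\hot_{\cB}\cZ}$.
\end{lemma}
\begin{proof}
Let $\sD=(Y,D,\Ga)$ be a cycle over the algebra acting on the right of $\cZ$. Choose summable generating rows $\xi$ and $\eta$ for $\cX$ and $\cZ$, and let $\zeta=(\xi_n\otimes\eta_m)$ be the row of Lemma \ref{l:rows}. Identify $(X\hot Z)\hot Y$ with $X\hot(Z\hot Y)$, and the target of $\Phi_\zeta$ with $\ell^2(\ell^2(Y))$. From $T_{\xi_n\otimes\eta_m}=T_{\xi_n}T_{\eta_m}$ we get
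\[
\Phi_\zeta=\Phi_\eta^\infty\,\Phi_\xi,\qquad\text{and thus}\qquad\Ga_\zeta=(\Ga_\eta)_\xi.
\]
Let $x$ lie in the defining core of $D_\zeta$ and write $\Phi_\xi x=(x_n)$. Then $\Phi_\eta x_n\in\Dom D^\infty$ for all $n$, and $(D^\infty\Phi_\eta x_n)_n\in\ell^2(\ell^2(Y))$. Applying $\Phi_\eta^*$ in each entry shows that $\Phi_\xi x\in\Dom\big((D_\eta)^\infty\big)$ and that $(D_\eta)_\xi x=D_\zeta x$. Hence $D_\zeta\subseteq(D_\eta)_\xi$. Both operators are selfadjoint by Proposition \ref{p:cycle}, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose $\cZ$ as in Definition \ref{d:morita}. Both tensor products occurring there are compact, being equivalent to $\cA$ and $\cB$. Lemma \ref{l:assoc}, Proposition \ref{p:well} and Lemma \ref{l:unit} give
\[
P_{\cX}P_{\cZ}=P_{\cX\hot_{\cB}\cZ}=P_{\cA}=\mathrm{id},\qquad
P_{\cZ}P_{\cX}=P_{\cZ\hot_{\cA}\cX}=P_{\cB}=\mathrm{id}.\qedhere
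\]
\end{proof}

\section{Comparison of commutator conditions}\label{s:compare}
Call a cycle or a perturbation \emph{factorizable} if all its twisted commutators $\de(a)$, $a\in\uA$, are factorizable in the sense of Remark \ref{r:fact}. Let $UK_*^f(\cA,C)$ be the monoid of factorizable cycles modulo factorizable perturbations and unitary equivalence. This is the monoid defined in \cite{Kaa16}. For $C=\cc$ it is equal to $UK_*(\cA,C)$ and there is nothing more to prove. For general $C$, the product need not preserve factorizable cycles.

\begin{example}\label{e:counter}
Let $C=C([0,1])$ with coordinate $s$, let $\cB=M_2(C)$, and let $Y=C^{\oplus2}$ with basis $e_1,e_2$. Put
\[
D=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad f=\begin{pmatrix}1&0\\0&s\end{pmatrix}.
\]
Then $(Y,D,1)$ is a factorizable cycle, and $\cX=\overline{f\cB}$ is an imprimitivity bimodule from $\overline{f\cB f}$ to $\cB$. The product for the row $(f,0,0,\dots)$ is $(E,fDf,f^2)$ with $E=C\oplus C_0((0,1])$. Its twisted commutator with $1$ is $f[D,f^2]f$. If this were $f\rho f$ with $\rho\in\sL(E)$, then injectivity of $f$ on $Y$ would give $\rho e_1=(1-s^2)e_2$, which does not lie in $E$.

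In \cite{Kaa16} factorizations are obtained from the inclusion $\Ran\Phi^*\subseteq\Ran(\Phi^*\Phi)^{1/2}$, stated in the lemma after Definition 8.1. This inclusion holds on Hilbert spaces but fails for $\Phi=f:E\to Y$.
\end{example}

One further lift restores factorizability. For a cycle $\sD=(E,D,\De)$ and $n\ge1$, put
\[
r_n=(1+2^n\De)^{-1},\qquad h_n=\De^2r_n=2^{-n}(1-r_n)\De,\qquad\Theta=\sum_n\iota_nh_n:E\to\ell^2(E).
\]
We let $\sD^r$ be the modular lift of $\sD^\infty$ along $\Theta$. Its modular operator is $H^2\De$, where $H=(\sum_nh_n^2)^{1/2}$. The reason for this choice is that
\begin{equation}\label{eq:vn}
h_n=H\,v_n(\De),\qquad v_n(x)=(1+2^nx)^{-1}\Big(\sum_m(1+2^mx)^{-2}\Big)^{-1/2}\quad(x>0),
\end{equation}
and that $v_n$ extends continuously with $v_n(0)=0$, since the sum diverges as $x\downarrow0$.

\begin{lemma}\label{l:reg}
Let $\sD$ be a cycle from $\cA$ to $C$.
\begin{enumerate}
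\item $\sD^r$ is a cycle and a bounded modular perturbation of $\sD$. This perturbation is factorizable if $\sD$ is.
\item If $\sD'$ is a bounded modular perturbation of $\sD$, then $(\sD')^r$ is a factorizable perturbation of $\sD^r$. In particular, $\sD^r$ is factorizable.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sD'$ be a bounded modular perturbation of $\sD$, possibly $\sD$ itself, and mark its data with primes. Let $e=\de(1)$ be the bounded extension of $[D,\De]$. Since $2^nh_n=\De-2^{-n}(1-r_n)$, Lemma \ref{l:dom}(1) shows that $h_n$ preserves $\Dom D$ and that $2^n[D,h_n]=e-r_ner_n$. For $T\in\Lip(\sD,\sD')$ we get
\begin{equation}\label{eq:leib}
\de(h_nT)=2^{-n}(e-r_ner_n)\,T\De'+h_n\,\de(T).
\end{equation}
As $|e|<\infty$ and $\|h_n\|\le2^{-n}\|\De\|$, it follows that $\|h_nT\|_{\Lip}\le K2^{-n}\|T\|_{\Lip}$, also for matrices. Taking adjoints gives the corresponding estimate for $Th_m'$. The maps $a\mapsto h_na$ and $a\mapsto h_nah_m'$ from $\uA$ to $\Lip(\sD,\sD')$ thus have completely bounded norms at most $K2^{-n}$ and $K2^{-n-m}$. By summation,
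\begin{equation}\label{eq:cbreg}
a\mapsto\Theta a\qquad\text{and}\qquad a\mapsto\Theta a(\Theta')^*
\end{equation}
are completely bounded into $\Lip(\sD^\infty,\sD')$ and $\Lip(\sD^\infty,(\sD')^\infty)$, respectively.

(1) We apply Proposition \ref{p:crit} to $\Theta$. The range of $\Theta^*$ contains the dense range of $h_1$, and (b) follows from \eqref{eq:cbreg}. Each $ah_n\De(D+i)^{-1}$ is compact by Lemma \ref{l:dom}(2) and (C1), which gives (a). Condition (c) holds because $a=\lim_{t\downarrow0}h_1\De\,(1+2\De)(\De+t)^{-3}a$ by (C3). So $\sD^r$ is a cycle.

By \eqref{eq:cbreg} and Lemma \ref{l:pull}, $\sD^r$ is a perturbation of $\sD$ with twisted commutators $\sum_nh_n\de(h_na)$. The series converges for the norm $|\cdot|$ of the pair $(\sD^r,\sD)$. If $\sD$ is factorizable, then each term is factorizable for this pair, by \eqref{eq:leib} and \eqref{eq:vn}. The same is then true of the sum, since factorizable operators form a $|\cdot|$-complete space by Remark \ref{r:fact}.

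(2) In the same way, $(\sD')^r$ is a perturbation of $\sD^r$ with twisted commutators
\[
\sum_{n,m}H\,v_n(\De)\,Q_{nm}\,v_m(\De')\,H',\qquad Q_{nm}=\de(h_nah'_m).
\]
It suffices to show that $v_n(\De)Q_{nm}v_m(\De')$ is factorizable for $(\sD,\sD')$. For continuous functions $v,v'$ on the spectra, \eqref{eq:sup} gives
\[
|v(\De)\,Q_{nm}\,v'(\De')|\le\|v\|_\infty\,|Q_{nm}|\,\|v'\|_\infty.
\]
The operator on the left is factorizable when $v$ and $v'$ vanish near $0$. Since $v_n$ and $v_m$ are uniform limits of such functions, the claim follows by completeness.
\end{proof}

\begin{thm}\label{t:compare}
The natural homomorphism $UK_*^f(\cA,C)\to UK_*(\cA,C)$ is an isomorphism, with inverse $[\sD]\mapsto[\sD^r]$.
\end{thm}
\begin{proof}
The assignment $\sD\mapsto\sD^r$ respects unitary equivalence. By Lemma \ref{l:reg}(2) it therefore defines a map $UK_*(\cA,C)\to UK_*^f(\cA,C)$. By Lemma \ref{l:reg}(1) this map is a two-sided inverse.
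\end{proof}

Combining Theorems \ref{t:main} and \ref{t:compare} gives Morita invariance with the definitions of \cite{Kaa16} and arbitrary coefficients.

\begin{cor}
Let $\cX$ be a Morita equivalence from $\cA$ to $\cB$, with generating row $\xi$. For every $\sigma$-unital $C^*$-algebra $C$, the map
\[
UK^f_*(\cB,C)\to UK^f_*(\cA,C),\qquad[\sD]\mapsto[(\sD_\xi)^r],
\]
is an isomorphism which does not depend on $\xi$. It sends $[\sD]$ to $[\sD_\xi]$ whenever $\sD_\xi$ is factorizable, as is always the case for $C=\cc$.
\end{cor}

\end{document}
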